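\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\QGrz}{\mathsf{QGrz}}
\newcommand{\QI}{\mathsf{QGrz}_\infty}
\newcommand{\QS}{\mathsf{QGrz_{Seq}}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\ce}{\mathsf{ce}}
\newcommand{\re}{\mathsf{re}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ir}[3]{{\mathsf{#1}}\;\frac{#2}{#3}}

\title{Non-Well-Founded Proofs for the Quantified Grzegorczyk Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add quantifiers to the non-well-founded sequent calculus for the Grzegorczyk modal logic and construct a continuous cut-elimination mapping, both in the first-order case and for all finite types. In the first-order case the mapping obeys Gentzen's bound on every finite fragment of a proof, and the height of the tower in this bound is optimal up to a constant factor. We also find how far the result holds for cyclic proofs. In a relational language, cuts can be eliminated if at most one variable is free under a modality. With two variables, their depth cannot be bounded by any computable function of the end-sequent.
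\end{abstract}

\section{Introduction}

In a non-well-founded proof, branches may be infinite, and soundness is secured by a condition that each infinite branch has to meet. Such a proof is cyclic if it has finitely many different subproofs, so that it can be drawn as a finite graph. For logics that embody a form of induction, these proofs replace the induction rule, the usual obstacle to cut elimination, by infinite descent.

The Grzegorczyk logic $\mathsf{Grz}$, the modal logic of partial orders with no infinite ascending chains, is a case in point. Yu.~Savateev and D.~Shamkanov \cite{SS} gave a non-well-founded sequent calculus for it and constructed a continuous mapping that removes all cuts from its proofs. They also showed that cut-free cyclic proofs suffice. Later B.~Sierra Miranda, T.~Studer and L.~Zenger \cite{SSZ} observed that, in calculi of this kind, it is enough to push the cuts out of the lowest finite fragment. Cut-elimination procedures are now known for further provability logics \cite{SMS}, for cyclic proofs in a temporal logic \cite{AK} and for the modal $\mu$-calculus \cite{BS}. T.~Lyon \cite{Lyon} proved semantically that cut is admissible in cyclic nested calculi for $\mathsf{Grz}$ and its intuitionistic version. None of these calculi has quantifiers over individuals.

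Quantifiers change the picture. A.~Avron \cite{Avron} showed that the ordinary calculus for the G\"odel--L\"ob logic loses cut elimination when they are added. For the predicate G\"odel--L\"ob logic with non-well-founded derivations, P.~Razumnyi and D.~Shamkanov \cite{RS} established topological completeness. In first-order logic with inductive definitions, cut is admissible for non-well-founded proofs \cite{BrS} but not for cyclic ones \cite{OBT}. We know of no earlier cut-elimination procedure for non-well-founded proofs in a predicate modal calculus.

In this article we extend the calculus of \cite{SS} with quantifiers and an arbitrary set of global assumptions. The resulting system properly contains the predicate Grzegorczyk logic $\QGrz$ and is sound for partial orders with no infinite ascending chains. Our main result is that it admits continuous cut elimination at every order. In the first-order case we give a syntactic procedure with a bound (Theorem~\ref{main}). Suppose the part of a proof below the $n$th modal steps has height $h$ and cuts of depth at most $d$, where $d\geqslant1$. Then the corresponding part of the cut-free proof is computed from it, and its height is at most a tower of $d$ exponentials above $h$. The theorem of \cite{SS} is the propositional case, without the bound. For quantifiers of all finite types, with impredicative comprehension and without extensionality, we obtain a computable continuous mapping (Theorem~\ref{higher}). This is the analogue of Takeuti's conjecture for the calculus.

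One would also like to turn cyclic proofs into cut-free cyclic proofs. In a relational language this is possible for monodic sequents, those with at most one free variable under each modality (Theorem~\ref{monodic}). For two variables it fails in a strong sense (Theorem~\ref{lower}). No computable function of the end-sequent bounds the depth of the cuts needed in a cyclic proof, or in the ordinary sequent calculus for $\QGrz$. The same examples show that the tower in our bound must have height linear in $d$.

Continuous cut elimination goes back to G.~Mints \cite{Mints}. Our first-order procedure combines the reductions of \cite{SS} with Gentzen's lowering of the cut rank (see \cite{TS}). For higher types we use the observation of \cite{SSZ} and adapt the semantic method of M.~Takahashi \cite{Tak} and D.~Prawitz \cite{Pra}, in the form given by P.~Andrews \cite{And}. The added ingredient is an interpretation of $\Box$ by means of a set of unproved premises. The lower bound runs examples in the style of R.~Statman \cite{Sta} and V.~Orevkov \cite{Ore} along an infinite branch.

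Section~\ref{prel} recalls $\QGrz$ and its ordinary sequent calculus, and Section~\ref{nwf} introduces the non-well-founded one. Section~\ref{adm} collects auxiliary operations on proofs. Cut elimination is proved in Section~\ref{seccut} for the first-order language and in Section~\ref{types} for higher types. Section~\ref{cyc} deals with cyclic proofs.

\section{Preliminaries}\label{prel}

In this section we fix the language and describe the ordinary proof systems.

Take a countable first-order signature without equality. It may contain function symbols and nullary predicate symbols. We distinguish bound variables $x,y,z,\dots$ from \emph{parameters} $a,b,c,\dots$, which play the role of free variables. \emph{Formulas} are built from $\bot$ and atomic formulas $P(t_1,\dots,t_k)$ by $\to$, $\Box$ and $\forall$. The symbols $\neg,\top,\wedge,\vee,\Diamond,\exists$ are the usual abbreviations. A \emph{sentence} is a formula without parameters. A \emph{substitution} replaces finitely many parameters by terms.

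The \emph{depth} $\dep(A)$ is $1$ if $A$ is atomic or $\bot$. Otherwise it exceeds by $1$ the maximal depth of an immediate subformula. Substitutions preserve depth. We put $2_0(h)=h$ and $2_{d+1}(h)=2^{2_d(h)}$.

The logic $\mathsf{QS4}$ is classical predicate logic with the axiom schemes of $\mathsf{S4}$ and the necessitation rule. The logic $\QGrz$ extends it by the scheme
\[\Box G_A\to A,\qquad\text{where } G_A:=\Box(A\to\Box A)\to A.\]

\emph{Sequents} $\Gamma\To\Delta$ are pairs of finite multisets of formulas. Adding the quantifier rules to the calculus for $\mathsf{Grz}$ from \cite{Avron}, in the version of \cite{SS}, gives the system $\QS$:
\begin{gather*}
\Gamma,A\To A,\Delta\,,\qquad \Gamma,\bot\To\Delta\,,\\[1ex]
\ir{\to_L}{\Gamma,B\To\Delta\qquad\Gamma\To A,\Delta}{\Gamma,A\to B\To\Delta}\,,\qquad
\ir{\to_R}{\Gamma,A\To B,\Delta}{\Gamma\To A\to B,\Delta}\,,\\[1ex]
\ir{\forall_L}{\Gamma,\forall xA(x),A(t)\To\Delta}{\Gamma,\forall xA(x)\To\Delta}\,,\qquad
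\ir{\forall_R}{\Gamma\To A(a),\Delta}{\Gamma\To\forall xA(x),\Delta}\,,\\[1ex]
\ir{refl}{\Gamma,A,\Box A\To\Delta}{\Gamma,\Box A\To\Delta}\,,\qquad
\ir{\Box_{Grz}}{\Box\Pi,\Box(A\to\Box A)\To A}{\Gamma,\Box\Pi\To\Box A,\Delta}\,.
\end{gather*}
\begin{center}\textbf{Fig. 1.} The system $\QS$\end{center}
In $(\forall_{\mathsf R})$ the \emph{eigenvariable} $a$ does not occur in the conclusion. We also consider two structural rules,
\[
\ir{cut}{\Gamma\To A,\Delta\qquad\Gamma,A\To\Delta}{\Gamma\To\Delta}\,,\qquad
\ir{str}{\Gamma\To\Delta}{\Gamma'\To\Delta'}\,.
\]
The depth of a cut is the depth of $A$. In $(\str)$ we require that, for some substitution $\theta$, every formula of $\Gamma\theta$ occurs in $\Gamma'$ and every formula of $\Delta\theta$ occurs in $\Delta'$. Thus $(\str)$ combines substitution, weakening and contraction. As usual, $\QS+\cut$ proves $\Gamma\To\Delta$ exactly when $\QGrz\vdash\bigwedge\Gamma\to\bigvee\Delta$.

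\section{Non-well-founded proofs}\label{nwf}

In this section we define the non-well-founded calculus and compare it with the ordinary one.

Fix a set $\Sigma$ of sentences, the \emph{global assumptions}. The system $\QI$ is obtained from $\QS$ by requiring $A$ to be atomic in the initial sequents $\Gamma,A\To A,\Delta$ and by replacing $(\mathsf{\Box_{Grz}})$ with the following two rules:
\[
\ir{\Box}{\Gamma,\Box\Pi\To A,\Delta\qquad\Box\Pi\To A}{\Gamma,\Box\Pi\To\Box A,\Delta}\,,\qquad
\ir{hyp}{\Gamma,C\To\Delta}{\Gamma\To\Delta}\quad(C\in\Sigma).
\]
\begin{center}\textbf{Fig. 2.} The new rules of $\QI$\end{center}
For propositional formulas and $\Sigma=\emptyset$ this is the system $\mathsf{Grz}_\infty$ of \cite{SS}. By a \emph{right premise} we always mean the right premise of $(\Box)$. All other premises, of any rule, are \emph{main premises}.

An \emph{$\infty$-proof} is a finite or infinite tree of inferences of $\QI+\cut+\str$ that has initial sequents at its leaves and infinitely many right premises on each infinite branch. Every inference comes with its data, such as the principal formula, the term or the substitution. A tree is \emph{pure} if it uses neither $(\cut)$ nor $(\str)$.

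The \emph{$n$-fragment} of an $\infty$-proof $\pi$ is obtained by stopping each branch at its $n$th right premise, which is kept as a leaf. The $0$-fragment is the root sequent. By K\"onig's lemma, the condition on infinite branches says precisely that all fragments are finite. We write $|\pi|_n$ for the height of the $n$-fragment, counted in inferences. We write $\dep_n(\pi)$ for the maximal depth of a cut in it, which is $0$ if there is no cut.

A mapping on $\infty$-proofs is \emph{non-expansive} if, for every $n$, the $n$-fragment of its value depends only on the $n$-fragments of its arguments. Such a mapping is continuous for the ultrametric of \cite{SS}, in which proofs with the same $n$-fragment are at distance at most $2^{-n}$.

A \emph{cyclic proof} is an $\infty$-proof with finitely many different subproofs. If $c$ is the largest height of the $1$-fragments of these subproofs, then $|\pi|_n\leqslant cn$ for all $n$.

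The next two lemmas and the translation that follows them are obtained as in \cite{SS}.

\begin{lem}\label{id}
Every sequent $\Gamma,A\To A,\Delta$ has a finite pure proof.
\end{lem}
\begin{proof}
We use induction on $A$. For $A=\Box B$, apply $(\Box)$ with $\Pi=B$. Each premise follows by $(\mathsf{refl})$ from a sequent covered by the induction hypothesis. The other cases are classical.
\end{proof}

\begin{lem}\label{grz}
Every sequent $\Box G_A\To A$ has a pure cyclic proof.
\end{lem}
\begin{proof}
By $(\mathsf{refl})$, $(\to_{\mathsf L})$ and Lemma~\ref{id}, it suffices to prove $\Box G_A\To\Box(A\to\Box A),A$. Apply $(\Box)$. The left premise follows by $(\to_{\mathsf R})$ and Lemma~\ref{id}. The right premise follows by $(\to_{\mathsf R})$ from $\Box G_A,A\To\Box A$. A second application of $(\Box)$ reduces this sequent to an instance of Lemma~\ref{id} and to the right premise $\Box G_A\To A$, which closes the cycle.
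\end{proof}

\begin{prop}\label{transl}
\textup{(i)} If $\mathsf{QS4}\vdash\bigwedge\Gamma\to\bigvee\Delta$, then $\Gamma\To\Delta$ has a finite $\infty$-proof.

\textup{(ii)} Suppose a sequent has a proof in $\QS+\cut$, and its formulas and all the cuts have depth at most $d$. Then it has a cyclic proof with cuts of depth at most $d+4$.
\end{prop}
\begin{proof}
By $(\str)$ and $(\Box)$ we can pass from $\Box\Pi\To A$ to $\Gamma,\Box\Pi\To\Box A,\Delta$. This is the modal rule of the usual sequent calculus for $\mathsf{QS4}$, so (i) holds.

For (ii), only $(\mathsf{\Box_{Grz}})$ needs attention. From its premise we get $\Box\Pi\To G_A$, and then $\Box\Pi\To\Box G_A,A$ by the derived rule. A cut on $\Box G_A$ with a weakening of the proof from Lemma~\ref{grz} gives $\Box\Pi\To A$. The derived rule now yields the conclusion. Reading the given proof upwards, we see that the only formulas of depth greater than $d$ are antecedent formulas $\Box(B\to\Box B)$ and $B\to\Box B$ with $\dep(\Box B)\leqslant d$. Hence $\dep(\Box A)\leqslant d$ and $\dep(\Box G_A)\leqslant d+4$.
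\end{proof}

A \emph{model} consists of a partially ordered set of worlds, a nonempty domain with an interpretation of the function symbols, and an interpretation of the predicate symbols at each world. The formula $\Box A$ is true at $w$ if $A$ is true at all $w'\geqslant w$.

\begin{lem}\label{branch}
Let $\Sigma$ be true at all worlds of a model, and let the root of an $\infty$-proof be false at $w_0$ under some assignment. Then there are worlds $w_0<w_1<\cdots$ and a branch whose $n$th right premise is false at $w_n$ under some assignment, for every $n\geqslant1$.
\end{lem}
\begin{proof}
Suppose the conclusion of an inference is false at $w$. For a rule other than $(\Box)$, some premise is false at $w$, possibly under another assignment. For $(\Box)$, either $A$ is false at $w$ and so is the left premise, or $A$ is false at some $w'>w$ and so is the right premise. Initial sequents are never false. We therefore trace an infinite branch, and it contains infinitely many right premises.
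\end{proof}

In particular, $\QI$ is sound for models with no infinite ascending chains. Unlike in the propositional case, it is stronger than the ordinary system. Let $F=\Box\neg\forall x(P(x)\to\Box P(x))$. The sequent $F\To{}$ reduces to $F,P(a)\To\Box P(a)$. After $(\Box)$, the left premise is initial and the right one is a weakening of $F\To{}$. So $\neg F$ has a cyclic proof. But $F$ is true in the model on $(\mathbb N,\leqslant)$ with domain $\mathbb N$ where $P(x)$ holds only at the world $x$ and the other symbols are interpreted trivially. In this model the truth set of any formula is definable in $(\mathbb N,<)$, hence finite or cofinite. The model thus validates $\QGrz$, since $\Box G_A\to A$ can fail only if $A$ changes its value infinitely often.

\section{Admissible rules}\label{adm}

In this section we construct the operations used in cut reductions. Here and in Lemmas~\ref{box} and~\ref{reduce}, all $\infty$-proofs are free of $(\str)$.

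Our operations are defined by clauses that inspect the last inference of one argument $\pi$. A clause may call the operation on the subproof of a main premise. It may also call it on the subproof of a right premise, provided the result is placed above a right premise. The subproof may first be changed by an operation already known not to increase heights. Such clauses determine the $n$-fragment of the value from the $n$-fragments of the arguments, by induction on $n$ with a subinduction on $|\pi|_n$. Since the clauses do not depend on $n$, these finite trees extend one another, and their union is an $\infty$-proof. So the operation is non-expansive and computable on fragments. Estimates are proved by the same induction. When a new eigenvariable is needed, we take the first parameter absent from the sequents at hand.

An operation $\mathsf u$ is \emph{tame} if it is non-expansive and satisfies $|\mathsf u(\pi)|_n\leqslant|\pi|_n$ and $\dep_n(\mathsf u(\pi))\leqslant\dep_n(\pi)$ for all $\pi$ and $n$.

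\begin{lem}\label{tame}
The following transformations of the root sequent are realized by tame operations:
\begin{itemize}
\item[(a)] applying a substitution;
\item[(b)] adding formulas on either side;
\item[(c)] the inversions from $\Gamma,A\to B\To\Delta$ to $\Gamma,B\To\Delta$ and to $\Gamma\To A,\Delta$; from $\Gamma\To A\to B,\Delta$ to $\Gamma,A\To B,\Delta$; from $\Gamma\To\forall xA(x),\Delta$ to $\Gamma\To A(t),\Delta$; from $\Gamma\To\Box A,\Delta$ to $\Gamma\To A,\Delta$; and from $\Gamma\To\bot,\Delta$ to $\Gamma\To\Delta$;
\item[(d)] contracting two copies of a formula on either side.
\end{itemize}
\end{lem}
\begin{proof}
All these transformations keep initial sequents initial.

(a) Apply the substitution to the last inference and, recursively, to all its subproofs. At $(\forall_{\mathsf R})$, modify it so that the eigenvariable is sent to a parameter absent from the new conclusion.

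(b) Add the formulas to the conclusion and, recursively, to the main premises. If necessary, first rename the eigenvariable by (a). Right premises do not change.

(c) If the inverted formula is principal, take the appropriate main premise. In the case of $(\forall_{\mathsf R})$, substitute $t$ for the eigenvariable. Otherwise invert in the main premises, renaming the eigenvariable if necessary, and repeat the inference. The inverted occurrence is not a boxed antecedent formula, so right premises do not change.

(d) We use an outer induction on the contracted formula. Suppose a copy is principal in $(\to_{\mathsf L})$, $(\to_{\mathsf R})$, $(\forall_{\mathsf R})$ or $(\Box)$. Invert the other copy in the main premises, using the eigenvariable as $t$ in the case of $(\forall_{\mathsf R})$. Then contract the components and repeat the inference. In all other cases both copies are present in every main premise, and we contract them recursively. We also contract in the right premise if both copies pass to it. If only one does, we keep that copy.
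\end{proof}

By (a), (d) and (b), each instance of $(\str)$ is realized by a tame operation. We need one more consequence. Let an inference other than $(\str)$ have the conclusion $\Gamma\To\Delta$ and a main premise $\Gamma'\To\Delta'$. By (b) or (c), a tame operation turns a proof of $\Gamma,\Phi\To\Delta,\Psi$ into a proof of $\Gamma',\Phi\To\Delta',\Psi$. We say that the proof is \emph{adjusted} to this premise.

\section{Cut elimination}\label{seccut}

In this section we define an operation that lowers the depth of all cuts at once, and we obtain the cut-elimination mapping as the limit of its iterations. The first lemma removes a boxed formula from a whole $\infty$-proof.

\begin{lem}\label{box}
Let $\rho$, $\lambda$, $\tau$ be $\infty$-proofs of
\[\Gamma\To B,\Delta,\qquad\Box\Pi\To B,\qquad\Gamma,\Box B\To\Delta,\]
where $\Box\Pi\subseteq\Gamma$ as multisets. There is an $\infty$-proof $\mu=\mathsf m(\rho,\lambda,\tau)$ of $\Gamma\To\Delta$ with the following properties for every $n\geqslant1$. Its $n$-fragment is computed from the $n$-fragments of $\rho,\tau$ and the $(n-1)$-fragment of $\lambda$, and
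\begin{align*}
|\mu|_n&\leqslant\max\{|\rho|_n,|\lambda|_{n-1}\}+|\tau|_n,\\
\dep_n(\mu)&\leqslant\max\{\dep_n(\rho),\dep_{n-1}(\lambda),\dep_n(\tau),\dep(B)\}.
\end{align*}
\end{lem}
\begin{proof}
We define $\mu$ by recursion on $\tau$.

Case 1: $\tau$ is an initial sequent. Then $\Gamma\To\Delta$ is initial, and we take it as $\mu$.

Case 2: $\tau$ ends with $(\mathsf{refl})$ on $\Box B$, applied to a proof $\tau_0$ of $\Gamma,B,\Box B\To\Delta$. Let $\rho'$ be $\rho$ with $B$ added to the antecedent. Then $\mu$ joins $\rho$ and $\mathsf m(\rho',\lambda,\tau_0)$ by a cut on $B$.

Case 3: $\tau$ ends with any other inference. We repeat this inference with the conclusion $\Gamma\To\Delta$. A main premise $\Gamma',\Box B\To\Delta'$ with subproof $\tau'$ becomes $\Gamma'\To\Delta'$ with subproof $\mathsf m(\rho',\lambda,\tau')$, where $\rho'$ is $\rho$ adjusted to this premise. Boxed antecedent formulas persist in main premises, so $\Box\Pi\subseteq\Gamma'$.

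Suppose there is also a right premise, with subproof $\tau_1$. If its antecedent is contained in $\Gamma$, we keep it. Otherwise it has the form $\Box\Pi',\Box B\To C$ with $\Box\Pi'\subseteq\Gamma$. Let $\Box\Theta$ consist of all boxed formulas of $\Gamma$. Weaken $\lambda$ to a proof $\lambda'$ of $\Box\Theta\To B,C$, and $\tau_1$ to a proof $\tau_1'$ of $\Box\Theta,\Box B\To C$. The new right premise is $\Box\Theta\To C$, with subproof $\mathsf m(\lambda',\lambda,\tau_1')$.

Put $M=\max\{|\rho|_n,|\lambda|_{n-1}\}$. In Cases 2 and 3, the induction hypothesis bounds the $n$-fragment above each main premise of $\mu$ by $M+|\tau|_n-1$. Above the right premise only the $(n-1)$-fragment counts. It is computed from the $(n-1)$-fragments of $\lambda$ and $\tau_1$, and its height is at most $|\lambda|_{n-1}+|\tau_1|_{n-1}\leqslant M+|\tau|_n-1$. This gives the first estimate. The second holds because the only new cuts are on $B$.
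\end{proof}

\begin{lem}\label{reduce}
For every formula $A$ there is a non-expansive operation $\re_A$ that sends $\infty$-proofs $\pi$ of $\Gamma\To A,\Delta$ and $\tau$ of $\Gamma,A\To\Delta$ to an $\infty$-proof of $\Gamma\To\Delta$ such that, for all $n$,
\begin{align*}
|\re_A(\pi,\tau)|_n&\leqslant|\pi|_n+|\tau|_n+1,\\
\dep_n(\re_A(\pi,\tau))&\leqslant\max\{\dep_n(\pi),\dep_n(\tau),\dep(A)-1\}.
\end{align*}
\end{lem}
\begin{proof}
If $\Gamma\To\Delta$ is initial, we take it as the value. Assume it is not, and let $n\geqslant1$.

Case 1: $A=\bot$. Apply the last inversion of Lemma~\ref{tame}(c) to $\pi$.

Case 2: $A=B\to C$. Inversion and weakening turn $\pi$ into a proof of $\Gamma,B\To C,\Delta$, and $\tau$ into proofs of $\Gamma\To B,C,\Delta$ and $\Gamma,C\To\Delta$. Join them by a cut on $B$ and then a cut on $C$. Neither $\pi$ nor $\tau$ is an initial sequent, so the height is at most $\max\{|\pi|_n,|\tau|_n\}+2\leqslant|\pi|_n+|\tau|_n+1$.

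Case 3: $A$ is atomic or $A=\forall xB(x)$. We use recursion on $\tau$. If $\tau$ is initial, then $A$ is atomic and occurs in $\Delta$, and we apply contraction to $\pi$.

Suppose $\tau$ ends with $(\forall_{\mathsf L})$ on $A$, applied to a proof $\tau_0$ of $\Gamma,A,B(t)\To\Delta$. Inverting $\pi$ gives a proof of $\Gamma\To B(t),\Delta$. Join it by a cut on $B(t)$ with $\re_A(\pi',\tau_0)$, where $\pi'$ is $\pi$ with $B(t)$ added to the antecedent.

Otherwise repeat the last inference of $\tau$ with the conclusion $\Gamma\To\Delta$. The subproof $\tau'$ of a main premise is replaced by $\re_A(\pi',\tau')$, where $\pi'$ is $\pi$ adjusted to that premise. A right premise is kept, since $A$ is not boxed. In both recursive clauses, one inference of $\tau$ is exchanged for one inference of the value, which gives the height estimate.

Case 4: $A=\Box B$. We use recursion on $\pi$, which is not initial. Suppose $\pi$ ends with $(\Box)$ on $A$, with subproofs $\pi_0$ of $\Gamma\To B,\Delta$ and $\pi_1$ of $\Box\Pi\To B$. Take $\mathsf m(\pi_0,\pi_1,\tau)$. Lemma~\ref{box} gives non-expansiveness and both estimates, since $\max\{|\pi_0|_n,|\pi_1|_{n-1}\}<|\pi|_n$. Otherwise repeat the last inference of $\pi$ as in Case 3, adjusting $\tau$ to each main premise and keeping the right premise.

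In all cases, the new cuts have depth less than $\dep(A)$.
\end{proof}

\begin{thm}[cut elimination]\label{main}
There is a mapping $\ce$ that sends every $\infty$-proof $\pi$ in $\QI+\cut+\str$ to a pure $\infty$-proof of the same sequent and has the following properties for every $n$. The $n$-fragment of $\ce(\pi)$ is computed from the $n$-fragment of $\pi$, and equals it if the latter is pure. Moreover,
\[|\ce(\pi)|_n\leqslant2_d(|\pi|_n),\qquad\text{where } d=\max\{1,\dep_n(\pi)\}.\]
\end{thm}
\begin{proof}
We define an operation $\red$, whose values are free of $(\str)$, by recursion on $\pi$. It keeps initial sequents. If $\pi$ ends with a rule of $\QI$, we repeat that inference and apply $\red$ to all its subproofs. If $\pi$ ends with $(\str)$ applied to $\pi_0$, we apply the corresponding tame operation to $\red(\pi_0)$. If $\pi$ ends with a cut on $A$ applied to $\pi_0$ and $\pi_1$, we put
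\[\red(\pi)=\re_A(\red(\pi_0),\red(\pi_1)).\]
The tame operations and $\re_A$ are non-expansive, so $\red$ is well defined and non-expansive. Induction gives
\[|\red(\pi)|_n\leqslant2^{|\pi|_n}-1,\qquad\dep_n(\red(\pi))\leqslant\max\{\dep_n(\pi)-1,0\}.\]
Indeed, in the case of a cut with $|\pi|_n=h$, Lemma~\ref{reduce} bounds the height by $2(2^{h-1}-1)+1=2^h-1$, and it bounds the depths as required. The other cases are immediate.

The operation $\red$ does not change a pure $n$-fragment. Hence the $n$-fragment of $\red^k(\pi)$ is pure and independent of $k$ for $k\geqslant d$. These stable fragments extend one another. Their union is the required $\infty$-proof $\ce(\pi)$, and $d$ applications of the height estimate give the bound.
\end{proof}

If $\pi$ is finite, the bound does not grow beyond a fixed value, so $\ce(\pi)$ is finite. If the root is propositional and $\Sigma=\emptyset$, then $\ce(\pi)$ is a proof in $\mathsf{Grz}_\infty$, and we recover the theorem of \cite{SS}. By Proposition~\ref{transl}, every theorem of $\QGrz$ has a pure $\infty$-proof.

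\section{Higher types}\label{types}

In this section we allow quantifiers of all finite types. An instance of a quantified formula may now be deeper than the formula itself, so the preceding argument no longer applies.

\emph{Types} are built from $\iota$ and $o$ by $\to$. We use the simply typed $\lambda$-calculus with variables and parameters of each type, countably many non-logical constants, and the logical constants
\[\bot:o,\qquad{\to}:o\to o\to o,\qquad\Box:o\to o,\qquad\forall_\sigma:(\sigma\to o)\to o.\]
\emph{Terms} are expressions without free variables, taken up to $\beta$-conversion. Occurrences of symbols refer to normal forms. \emph{Formulas} are terms of type $o$. A formula is \emph{atomic} if its head is a parameter or a non-logical constant. Every other formula has exactly one of the forms $\bot$, $A\to B$, $\Box A$, $\forall F$.

The system $\QI^\omega$ has the rules of $\QI$, with $\forall F$, $Ft$, $Fa$ in place of $\forall xA(x)$, $A(t)$, $A(a)$. Terms and substitutions may be of any type. The remaining definitions are unchanged. Lemma~\ref{id} still holds, by induction on the number of logical constants in $A$, since $Fa$ has fewer of them than $\forall F$.

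A set $X$ of sequents of the form $\Box\Pi\To A$ is \emph{closed} if
\begin{itemize}
\item[(X1)] it contains all sequents $\Box A\To A$;
\item[(X2)] it is closed under those instances of $(\str)$ whose conclusions have this form;
\item[(X3)] it contains $\Box\Pi\To C$ whenever it contains $\Box\Pi\To B$ and $\Box\Pi,\Box B\To C$.
\end{itemize}
An \emph{$X$-derivation} is a finite tree of inferences in which all right premises are leaves belonging to $X$ and all other leaves are initial. Let $D^+(X)$ be the set of roots of $X$-derivations, and $D(X)$ the set of roots of pure ones.

\begin{lem}\label{contr}
If $X$ is closed, then $D(X)$ contains all sequents $\Gamma,A\To A,\Delta$ and is closed under contraction.
\end{lem}
\begin{proof}
The first claim is proved like Lemma~\ref{id}, using (X1). For the second, repeat the proof of Lemma~\ref{tame}, allowing only parameters to be substituted in (a) and to serve as $t$ in (c). Such substitutions keep formulas atomic, and they are all that (b), (c) and (d) then require. The outer induction in (d) is on the number of logical constants. On right premises, use (X2) in place of recursion.
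\end{proof}

\begin{lem}\label{local}
If $X$ is closed, then $D^+(X)=D(X)$.
\end{lem}
\begin{proof}
Let $\Gamma_0\To\Delta_0\notin D(X)$. We construct an interpretation that validates $D^+(X)$ and refutes this sequent.

Suppose $\Gamma_i\To\Delta_i\notin D(X)$ is the conclusion of an inference of $\QI^\omega$ whose right premise, if any, is in $X$. Then some main premise, with the principal formula retained, is outside $D(X)$. Otherwise the same rule and a contraction would derive the conclusion. We take this enlarged premise as $\Gamma_{i+1}\To\Delta_{i+1}$. There are countably many choices of a rule, a principal formula or assumption, a term and a right premise. We consider each choice infinitely often, applying it whenever possible and using fresh eigenvariables.

Let $L$ and $R$ be the sets of formulas that occur in some $\Gamma_i$ and in some $\Delta_i$, respectively. Let $N$ be the set of formulas $A$ such that $X$ contains a sequent $\Box\Pi\To A$ whose antecedent formulas are all in $L$. By (X2), $\Pi$ can be taken without repetitions. Lemma~\ref{contr} gives $L\cap R=\emptyset$. By construction, $\bot\notin L$, $\Sigma\subseteq L$, and
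\begin{itemize}
\item[(S1)] if $A\to B\in L$, then $B\in L$ or $A\in R$; if $A\to B\in R$, then $A\in L$ and $B\in R$;
\item[(S2)] if $\forall F\in L$, then $Ft\in L$ for all $t$; if $\forall F\in R$, then $Fa\in R$ for some $a$;
\item[(S3)] if $\Box A\in L$, then $A\in L\cap N$; if $\Box A\in R$ and $A\in N$, then $A\in R$.
\end{itemize}
The claim $A\in N$ in (S3) uses (X1). Furthermore,
\begin{equation}\label{N}
\text{if }\ \Box\Pi\To A\in X\ \text{ and all formulas of }\Pi\text{ are in }N,\ \text{ then }A\in N.\tag{$*$}
\end{equation}
Indeed, by (X2) there is one multiset $\Box\Theta$ of formulas from $L$ with $\Box\Theta\To B\in X$ for all $B\in\Pi$. We remove the formulas of $\Box\Pi$ from $\Box\Theta,\Box\Pi\To A$ one at a time by (X2) and (X3).

Following \cite{Tak,Pra,And}, we define sets $\mathcal C_\sigma$ of \emph{complexes}. A complex is a pair $c=(c^1,c^2)$, where $c^1$ is a term of type $\sigma$, and we say that $c$ lies \emph{over} $c^1$.
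\begin{itemize}
\item $\mathcal C_\iota$ consists of all pairs $(t,0)$.
\item $\mathcal C_o$ consists of the pairs $(A,i)$ with $i\in\{0,1\}$ such that $i=1$ if $A\in L$, and $i=0$ if $A\in R$.
\item $\mathcal C_{\sigma\to\sigma'}$ consists of the pairs $(t,f)$ such that $f\colon\mathcal C_\sigma\to\mathcal C_{\sigma'}$ and $f(c)$ lies over $t\,c^1$ for all $c$.
\end{itemize}
Write $c\cdot e$ for $c^2(e)$. By induction on types, using $L\cap R=\emptyset$, there is a complex over every term. Interpret each non-logical constant by some complex over it, and $\bot$ by $(\bot,0)$. The other logical constants denote the complexes over them given by
\begin{align*}
{\to}\cdot(A,i)\cdot(B,j)&=(A\to B,\ \max\{1-i,j\}),\\
\forall_\sigma\cdot c&=(\forall_\sigma c^1,\ \min\{(c\cdot e)^2\mid e\in\mathcal C_\sigma\}),\\
\Box\cdot(A,i)&=\begin{cases}(\Box A,i)&\text{if }A\in N,\\(\Box A,0)&\text{otherwise.}\end{cases}
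\end{align*}
The right-hand sides belong to $\mathcal C_o$ by (S1), (S2) and (S3), respectively.

Let $v$ assign complexes to parameters and variables, and let $v^1$ be the simultaneous substitution of their first components. For every expression $t$ we define a complex $[t]_v$ over $tv^1$. Parameters and variables are evaluated by $v$, constants as above, and
\[[st]_v=[s]_v\cdot[t]_v,\qquad[\lambda x.t]_v=\bigl((\lambda x.t)v^1,\ e\mapsto[t]_{v[x:=e]}\bigr).\]
Induction on $t$ shows that $[t[s/x]]_v=[t]_{v[x:=[s]_v]}$, and likewise for substitutions of parameters. Hence $[t]_v$ is invariant under $\beta$-conversion. Call $A$ \emph{true under $v$} if the second component of $[A]_v$ is $1$.

We claim that every sequent in $D^+(X)$ is true under all assignments. The symbols $\bot$, $\to$ and $\forall$ behave classically. This and the substitution property take care of their rules, the initial sequents, $(\cut)$ and $(\str)$. The rule $(\mathsf{refl})$ is sound because $A$ is true whenever $\Box A$ is. The rule $(\mathsf{hyp})$ is sound because $\Sigma\subseteq L$ and sentences are not changed by $v^1$.

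Consider $(\Box)$ with the right premise $\Box\Pi\To A\in X$, and suppose $\Box\Pi$ is true under $v$. Then all formulas of $\Pi v^1$ are in $N$. By (X2), $\Box\Pi v^1\To Av^1\in X$, so $Av^1\in N$ by \eqref{N}. Therefore $A$ and $\Box A$ have the same truth value under $v$, and the conclusion follows from the left premise. This proves the claim.

Finally, let $v(a)$ lie over $a$ for every parameter $a$. Then $[A]_v$ lies over $A$, so the formulas of $L$ are true and those of $R$ are false. Thus $\Gamma_0\To\Delta_0\notin D^+(X)$.
\end{proof}

\begin{thm}[cut elimination for all finite types]\label{higher}
There is a mapping $\ce^\omega$ that sends every $\infty$-proof $\pi$ in $\QI^\omega+\cut+\str$ to a pure $\infty$-proof of the same sequent. For every $n$, the $n$-fragment of $\ce^\omega(\pi)$ is computed from the $n$-fragment of $\pi$, and equals it if the latter is pure.
\end{thm}
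\begin{proof}
Write $\pi=\delta[\pi_1,\dots,\pi_k]$, where $\delta$ is the $1$-fragment and the $\pi_i$ are the subproofs of its right premises $\mathcal S_1,\dots,\mathcal S_k$. Let $X$ be the least closed set containing these sequents.

Every member of $X$ has a finite derivation from $\mathcal S_1,\dots,\mathcal S_k$ in which $(\cut)$ and $(\str)$ are allowed. For (X1) use Lemma~\ref{id} and $(\mathsf{refl})$, and for (X2) use $(\str)$. For (X3), weaken $\Box\Pi\To B$ to $\Box\Pi\To B,C$, infer $\Box\Pi\To\Box B,C$ by $(\Box)$, and cut on $\Box B$.

The root of $\delta$ is in $D^+(X)$. We apply Lemma~\ref{local}, taking as $\Sigma$ the finitely many assumptions used in $\delta$, and then attach the derivations just described to the right premises. This gives a finite derivation $\delta'$ of the same root with a pure $1$-fragment. Each of its non-initial leaves is one of the $\mathcal S_i$, which we record by the index $i$, and lies at or above a right premise. If $\delta$ is pure, take $\delta'=\delta$. Otherwise take the first such $\delta'$ in a fixed effective enumeration. So $\delta'$ is computed from $\delta$.

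Now write $\delta'[\pi_1,\dots,\pi_k]=\varepsilon[\tau_1,\dots,\tau_l]$, where $\varepsilon$ is the $1$-fragment, and put
\[\ce^\omega(\pi)=\varepsilon[\ce^\omega(\tau_1),\dots,\ce^\omega(\tau_l)].\]
The $(n+1)$-fragment of $\pi$ gives $\delta$ and the $n$-fragments of the $\pi_i$. From these we compute $\varepsilon$ and the $n$-fragments of the $\tau_j$. By induction on $n$, the equation therefore defines a finite pure $n$-fragment of $\ce^\omega(\pi)$ with the stated properties. The union of these fragments is the required $\infty$-proof.
\end{proof}

\section{Cyclic proofs}\label{cyc}

In this section we ask when the cut-free proof can be chosen cyclic. The language is first-order without function symbols, and $\Sigma=\emptyset$.

Following \cite{WZ}, call a sequent \emph{monodic} if each of its subformulas $\Box B$ contains at most one free variable or parameter in total. Propositional sequents are monodic, so the next theorem extends the corresponding result of \cite{SS}.

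\begin{thm}\label{monodic}
If a monodic sequent has an $\infty$-proof, then it has a pure cyclic proof.
\end{thm}
\begin{proof}
Let $\mathcal S$ be the sequent. Call a formula \emph{relevant} if it arises from a subformula of $\mathcal S$ by replacing its free variables and parameters with arbitrary parameters. A pure proof of a sequent of relevant formulas contains only relevant formulas. There is a finite set $\mathcal B$ of expressions $B(x)$, without parameters and with at most $x$ free, such that every boxed relevant formula is $\Box B(a)$ for some $B\in\mathcal B$ and some $a$.

Consider a sequent $\Box\Pi\To A$ that has an $\infty$-proof and for which $\Box\Pi$ and $\Box A$ are relevant. The \emph{profile} of a parameter $a$ is $\{B\in\mathcal B\mid B(a)\in\Pi\}$. Suppose two different parameters $a,b$ of the sequent have the same profile. One of them, say $b$, does not occur in $A$. Substituting $a$ for $b$ sends each formula of $\Pi$ containing $b$ to another formula of $\Pi$. So, by $(\str)$, the sequent remains provable when the formulas containing $b$ are deleted.

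Repeating this step and deleting repetitions, we reach a provable sequent $\Box\Pi'\To A$, where $\Pi'\subseteq\Pi$ has no repetitions and different parameters have different profiles. Call such provable sequents \emph{reduced}. They contain at most $2^{|\mathcal B|}$ parameters, so there are finitely many of them up to renaming.

An inference $(\Box)$ remains correct if we shrink the antecedent of its right premise. By Theorem~\ref{main}, $\mathcal S$ and every reduced sequent therefore have a finite pure derivation whose non-initial leaves are reduced right premises. Choose such a derivation for $\mathcal S$ and for one representative of each renaming class. Let $V$ be the finite set of parameters in the chosen derivations.

A reduced sequent with parameters in $V$ is the image of a representative under a permutation of $V$. Hence it too has such a derivation with all parameters in $V$. There are finitely many of these sequents, and we fix one derivation for each. Starting from $\mathcal S$ and repeatedly attaching the fixed derivations to the non-initial leaves, we obtain a pure cyclic proof.
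\end{proof}

In the rest of the section we show that one subformula $\Box S(x,y)$ with two free variables destroys this property. We use predicate symbols $Z,S,K,E,W,P$ and a nullary symbol $q$. Informally, $Z$ is zero, $S$ is the successor relation, $E(x,y,z)$ means $z=y+2^x$, and $W(k,x,z)$ means $z=2_k(x)$.

Let $T$ be a conjunction of universal closures of formulas without quantifiers, $\Box$, or the symbols $E,W,P,q$. We say that $T$ \emph{names} a number $r\geqslant1$ if
\begin{itemize}
\item[(N1)] $T$ holds in a structure on $\mathbb N$ where $Z=\{0\}$, $S$ is the successor relation and $K=\{r\}$;
\item[(N2)] $T,Z(a_0),S(a_0,a_1),\dots,S(a_{r-1},a_r)$ classically imply $K(a_r)$.
\end{itemize}
For example, $r$ is named by
\[\forall x_0\dots\forall x_r\,\bigl(Z(x_0)\wedge S(x_0,x_1)\wedge\dots\wedge S(x_{r-1},x_r)\to K(x_r)\bigr).\]
Let $H_T$ be the conjunction of $T$ and the universal closures of
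\begin{gather}
\exists y\,S(x,y),\label{a1}\\
Z(x)\wedge S(y,z)\to E(x,y,z),\label{a2}\\
S(x,x')\wedge E(x,y,z)\wedge E(x,z,u)\to E(x',y,u),\label{a3}\\
Z(k)\to W(k,x,x),\label{a4}\\
S(k,k')\wedge W(k,x,y)\wedge Z(u)\wedge E(y,u,z)\to W(k',x,z),\label{a5}\\
K(k)\wedge W(k,x,z)\wedge P(x)\to q\wedge\exists y\,\bigl(\Box S(x,y)\wedge\Diamond(\neg q\wedge\Diamond P(y))\bigr).\label{a6}
\end{gather}
Let $\mathcal S_T$ be the sequent $\Box H_T,\Box Z(a),P(a)\To{}$.

\begin{lem}\label{upper}
If $T$ names $r$, then $\mathcal S_T$ is provable in $\QS+\cut$. It also has a cyclic proof with a single cut, of depth $O(r)$, where the constant does not depend on $T$.
\end{lem}
\begin{proof}
As in \cite{Ore}, put $J_0(x)=\top$ and
\[J_{i+1}(x)=\forall y\,\bigl(J_i(y)\to\exists z\,(E(x,y,z)\wedge J_i(z))\bigr).\]
We first reason classically from $H_T$ and $Z(a)$. We claim that $J_i(a)$ holds and that $J_i(x)\wedge S(x,x')\to J_i(x')$. This is trivial for $i=0$. For $i+1$, the first claim follows from \eqref{a1}, \eqref{a2} and the second claim for $i$. The second follows by using $J_{i+1}(x)$ twice and applying \eqref{a3}.

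Next, $J_r(x)$ implies $\exists k\exists z\,(K(k)\wedge W(k,x,z))$. To see this, choose by \eqref{a1} an $S$-chain $a=a_0,\dots,a_r$. By (N2) we have $K(a_r)$. Put $z_0=x$, so that $W(a_0,x,z_0)$ by \eqref{a4}. Suppose $W(a_i,x,z_i)$ and $J_{r-i}(z_i)$, where $i<r$. Since $J_{r-i-1}(a)$ holds, there is $z_{i+1}$ with $E(z_i,a,z_{i+1})$ and $J_{r-i-1}(z_{i+1})$. Then \eqref{a5} gives $W(a_{i+1},x,z_{i+1})$.

Now put $U=\exists x\,(\Box J_r(x)\wedge P(x))$ and reason in $\mathsf{QS4}$ from $\Box H_T$ and $\Box Z(a)$. We have $\Box J_r(a)$ and $\Box J_r(x)\wedge\Box S(x,y)\to\Box J_r(y)$. Hence $P(a)\to U$, and by \eqref{a6},
\[U\to q\wedge\Diamond(\neg q\wedge\Diamond U).\]
The assumptions are boxed, so this implication also holds under $\Box$. In particular $\Box(\neg q\to\neg U)$. We obtain $\Box(U\to\Diamond(\neg U\wedge\Diamond U))$, which is equivalent to $\Box G_{\neg U}$.

Thus $\mathcal S_T$ becomes provable in $\mathsf{QS4}$ once the single axiom $\Box G_{\neg U}\to\neg U$ is added to its antecedent. This gives the first assertion. By Proposition~\ref{transl}(i) and Theorem~\ref{main}, the extended sequent has a finite pure proof. By Lemma~\ref{grz}, the axiom has a cut-free cyclic proof. We join the two by a cut on the axiom, whose depth is $O(r)$.
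\end{proof}

\begin{lem}\label{growth}
If $T$ names $r$, then every pure $\infty$-proof $\pi$ of $\mathcal S_T$ satisfies $|\pi|_{2n+1}>2_{r-1}(n)$ for all $n\geqslant1$.
\end{lem}
\begin{proof}
Expand the structure from (N1) by giving $E$ and $W$ their intended meanings. Consider the model on $(\mathbb N,\leqslant)$ that carries this structure at every world, with $P(x)$ true only at the world $2x$ and $q$ true exactly at the even worlds. Then $H_T$ is true everywhere, and $\mathcal S_T$ is false at the world $0$ when $a$ denotes $0$. By Lemma~\ref{branch}, the $2n$th right premise $\Box\Pi\To A$ on some branch is false at a world $w\geqslant2n$ under an assignment $v$.

Pure proofs respect the polarity of subformulas. Hence $\Pi$ consists of copies of $H_T$ and of formulas $Z(c)$ and $S(c,c')$, which are true under $v$. Also, $A$ is $\neg P(b)$ or $\neg(\neg q\wedge\Diamond P(b))$ for some $b$. In both cases $P(b)$ holds at a world $w'\geqslant w$, so $m:=v(b)\geqslant n$.

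Let $\delta$ be the $1$-fragment of the subproof of $\Box\Pi\To A$. We claim that $\delta$ contains at least $2_r(m)$ inferences $(\forall_{\mathsf L})$. The lemma follows from this, because $\delta$ lies in the $(2n+1)$-fragment of $\pi$ and a binary tree of height $h$ has fewer than $2^h$ inner nodes.

By polarity again, every $(\forall_{\mathsf R})$ in $\delta$ comes from the existential quantifier of \eqref{a1} or \eqref{a6}, and every $(\forall_{\mathsf L})$ comes from one of the other quantifiers. We attach assignments to the nodes of $\delta$. The root gets $v$, and premises inherit the assignment of the conclusion, with one exception. At $(\forall_{\mathsf R})$ the eigenvariable receives the successor of the value of the parameter that stands for $x$ in \eqref{a1} or \eqref{a6}.

Suppose the claim is false. Then some $j<2_r(m)$ is not the value of the instantiating parameter of any $(\forall_{\mathsf L})$ in $\delta$. Expand the structure from (N1) in a different way: let $q$ be false, $P=\{m\}$, and
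\begin{align*}
E(x,y,z)&\iff z=y+2^x\text{ and not }y\leqslant j<z,\\
W(k,x,z)&\iff z=2_k(x)\text{ and }(k=0\text{ or }z\leqslant j).
\end{align*}
We evaluate the formulas of $\delta$ in this classical structure as follows. Boxes are erased. The two existential quantifiers are read as taking $y=x+1$. All other quantifiers range over $\mathbb N\setminus\{j\}$.

Under this reading $H_T$ is true. Indeed, \eqref{a2} could fail only for $y=j$. The premise of \eqref{a6} never holds, since $r\geqslant1$ and $2_r(m)>j$. The other conjuncts hold for all values of their variables. The atomic formulas of $\Pi$ are still true, and $A$ is false. So the root of $\delta$ is false. By the choice of the assignments and of $j$, every inference with a false conclusion has a false main premise. Since $\delta$ is finite, we reach a false initial sequent, which is impossible.
\end{proof}

\begin{thm}\label{lower}
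\textup{(i)} For every $r\geqslant1$, some sequent has a cyclic proof with one cut of depth $O(r)$, while each of its pure $\infty$-proofs $\pi$ satisfies $|\pi|_{2n+1}>2_{r-1}(n)$ for all $n\geqslant1$.

\textup{(ii)} If $T$ names $r\geqslant3$, then every cyclic proof of $\mathcal S_T$ contains a cut of depth at least $r-1$.

\textup{(iii)} There is no computable function $f$ such that every sequent $\mathcal S$ provable in $\QS+\cut$ has a cyclic proof, or a proof in $\QS+\cut$, with all cuts of depth at most $f(\mathcal S)$. This remains true for sequents with at most two free variables or parameters under each $\Box$.
\end{thm}
\begin{proof}
Part (i) combines Lemmas~\ref{upper} and~\ref{growth}.

For (ii), let $\pi$ be a cyclic proof of $\mathcal S_T$. Let $d$ be the largest depth of a cut in it, or $1$ if there is none. We have $|\pi|_n\leqslant cn$ for some $c$. Lemma~\ref{growth} and Theorem~\ref{main} give
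\[2_{r-1}(n)<|\ce(\pi)|_{2n+1}\leqslant2_d(c(2n+1))\qquad\text{for all }n\geqslant1.\]
This forces $d\geqslant r-1\geqslant2$.

For (iii), Proposition~\ref{transl}(ii) shows that it suffices to consider cyclic proofs. Let $M$ be a deterministic two-counter machine started with empty counters. For each state $i$ take a predicate $C_i(t,x,y)$, read as ``at time $t$ the state is $i$ and the counters hold $x,y$''. Let $T_M$ be the conjunction of the universal closures of the following formulas.
\begin{itemize}
\item For the initial and halting states: $Z(u)\to C_{\mathrm{start}}(u,u,u)$ and $C_{\mathrm{halt}}(t,x,y)\to K(t)$.
\item For an instruction that increments the first counter and goes from $i$ to $i'$:
\[C_i(t,x,y)\wedge S(t,t')\wedge S(x,x')\to C_{i'}(t',x',y).\]
\item For an instruction that goes from $i$ to $i'$ if the first counter is zero, and otherwise decrements it and goes to $i''$:
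\begin{gather*}
C_i(t,x,y)\wedge S(t,t')\wedge Z(x)\to C_{i'}(t',x,y),\\
C_i(t,x,y)\wedge S(t,t')\wedge S(x',x)\to C_{i''}(t',x',y).
\end{gather*}
\item The analogous formulas for the second counter.
\end{itemize}
Suppose $M$ halts after exactly $r\geqslant3$ steps. Then $T_M$ names $r$. The run itself gives (N1), and (N2) holds because the counters never exceed $r$. By Lemma~\ref{upper}, $\mathcal S_{T_M}$ is provable in $\QS+\cut$. If $f$ existed, part (ii) would give $r\leqslant f(\mathcal S_{T_M})+1$. We could then decide whether $M$ halts, contrary to Minsky's theorem \cite{Minsky}. Finally, each boxed subformula of $\mathcal S_{T_M}$ has at most two free variables or parameters.
\end{proof}

By part (i), the height of the tower in Theorem~\ref{main} cannot be lowered to $o(d)$, even for a fixed cyclic proof and growing $n$. By part (ii), some theorems of $\QGrz$ have cut-free $\infty$-proofs but no cyclic ones.

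\end{document}
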